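\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,236mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Diag}{diag}
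\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}

\begin{document}

\title{The Jordan constant of the real space Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite group of birational transformations of real projective three-space has a normal abelian subgroup of index at most $7200$, and that this bound is attained. The upper bound holds for every finite group without a subgroup $\PSL(2,7)$ that acts faithfully on a real rationally connected threefold with a smooth real point. As an application, we obtain the Jordan constant of the Cremona group of rank three over every formally real field containing $\sqrt5$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
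In 1878 Jordan proved that a finite subgroup of $\GL(n,\C)$ has a normal abelian subgroup whose index is bounded in terms of $n$~\cite{Jor78}. The optimal bounds were found much later by Collins~\cite{Col07}. For an arbitrary group $\Gamma$, the least such bound valid for all finite subgroups of $\Gamma$ is called the {\it Jordan constant} $J(\Gamma)$. Serre~\cite{Ser09} showed that it is finite for the Cremona group $\Cr_n(k)=\Bir(\P^n_k)$ when $n=2$ and $k$ has characteristic zero, and asked about higher ranks. In rank two, Yasinsky~\cite{Yas17} computed the exact values $J(\Cr_2(\C))=7200$ and $J(\Cr_2(\R))=J(\Cr_2(\Q))=120$.

Finiteness in every rank follows from the work of Prokhorov--Shramov~\cite{PS16} and Birkar~\cite{Bir21}. In rank three, Prokhorov--Shramov~\cite[Theorem~1.2.4]{PS17} obtained the explicit estimate $J(\Cr_3(k))\leq107\,495\,424$ for every field $k$ of characteristic zero. More recent work concerns nonclosed fields. Zaitsev~\cite{Zai26} gave an explicit bound for the orders of finite subgroups of $\Cr_3(\Q)$, and Cheltsov--Pinardin--Prokhorov~\cite{CPP25} proved that $A_5$ and $A_6$ are the only nonabelian finite simple subgroups of $\Cr_3(\R)$. To our knowledge, the Jordan constant of $\Cr_3(\R)$ has not been determined. This is our main result.

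\begin{theorem}\label{thm:main}
We have $J(\Cr_3(\R))=7200$.
\end{theorem}

The value is attained by a subgroup of $\PGL(4,\R)$ (Example~\ref{ex:examples}). Thus nonlinear transformations do not increase the constant, whereas in rank two they raise it from $60$ to $120$. We deduce the upper bound from~\cite{CPP25} and the following theorem, which does not assume rationality.

\begin{theorem}\label{thm:rc}
Let $X$ be a geometrically rationally connected real threefold with a smooth real point, and let $G\subset\Bir(X)$ be a finite group with no subgroup isomorphic to $\PSL(2,7)$. Then $G$ has a normal abelian subgroup of index at most $7200$.
\end{theorem}

The real point is needed: without it the index can be $1\,296\,000$ (Example~\ref{ex:examples}). Recall that a field is {\it formally real} if $-1$ is not a sum of squares in it.

\begin{corollary}\label{cor:fields}
If $k$ is a formally real field, then $720\leq J(\Cr_3(k))\leq7200$. If moreover $\sqrt5\in k$, then $J(\Cr_3(k))=7200$.
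\end{corollary}

Let us describe the proof. As in~\cite{PS17}, we run the equivariant minimal model program and consider stabilizers of singular points of Fano threefolds. The estimate in~\cite{PS17} is the square of the index of an abelian subgroup. Here we work with the finer Chermak--Delgado invariant $\delta(G)\geq J(G)$, and show that $\delta(G)\leq7200$ for fibrations and for Gorenstein Fano threefolds (Theorems~\ref{thm:fibered} and~\ref{thm:gorenstein}). In low degree we decompose a linear action into blocks and restrict its primitive constituents by the equations it preserves, as is done for smooth hypersurfaces in \cite[Section~3]{YYZ25} and \cite[Section~4]{Zhu26}.

Two cases require new arguments. The first is that of nodal Fano threefolds of genus at least seven. We filter the anticanonical sections by their order of vanishing at a node. Since they form a real representation, a large stabilizer of the node forces the equations to be invariant under a connected group (Proposition~\ref{prop:nodes}). In the second case, $G$ permutes conjugate pairs of points of type $\frac12(1,1,1)$ whose stabilizers are Hessian or Valentiner groups. Counting points does not give the bound here. We divide the threefold by a normal subgroup of order three, run the minimal model program a second time, and lift an abelian subgroup from the quotient (Lemmas~\ref{lem:euler}--\ref{lem:hessian}). No computer calculations are used.

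\section{Notation and conventions}\label{sec:notation}

\noindent{\bf (2.1)} We write $C_m$ and $D_{2m}$ for the cyclic and dihedral groups of orders $m$ and $2m$, including $D_4=C_2^2$, and $Q_8$ for the quaternion group. The groups $A_4$, $S_4$, $A_5$ are called {\it polyhedral}. For a finite group $G$, we denote by $Z(G)$ its center, by $C_G(U)$ the centralizer of a subgroup $U$, and by $G^\infty$ the last term of its derived series. A finite subgroup of $\PGL(2,\C)$ is cyclic, dihedral, or polyhedral. It has an orbit on $\P^1$ of length at most $12$, at most $6$ if it is solvable, and at most $2$ if it is not polyhedral. Finite subgroups of $\PGL(2,\R)$ are cyclic or dihedral.

\smallskip\noindent{\bf (2.2)} For a finite group $G$, the number $J(G)$ is the least index of a normal abelian subgroup. Set
$$
\delta(G):=\min_{U\subset G}\,[G:U]\,[G:C_G(U)].
$$
The minimum is attained by a characteristic abelian subgroup, the {\it Chermak--Delgado subgroup} of $G$ (see~\cite[1.41--1.45]{Isa08}). Hence $J(G)\leq\delta(G)$. It follows from the definition that $\delta$ does not increase on passing to subgroups or quotients, and that
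$$
\delta(G)\leq[G:Z(G)],\qquad\delta(G)\leq[G:H]^2\,\delta(H),\qquad\delta(G_1\times G_2)\leq\delta(G_1)\,\delta(G_2)
$$
for $H\subset G$. We call $G$ {\it small} if $\delta(G)\leq7200$. In particular, a group with an abelian subgroup of index at most $84$ is small. We also note that a central extension of an abelian group on two generators by a group of exponent $2$ has an abelian subgroup of index at most $2$. Indeed, lifts $x,y$ of the generators satisfy $[x,y^2]=1$.

\smallskip\noindent{\bf (2.3)} Points, subvarieties, and divisor classes of a real variety $X$ are those of $X_\C$ unless they are called real. A faithful real action of a finite group $G$ on a projective real threefold $X$ is {\it admissible} if $X_\C$ is rationally connected and $X(\R)$ is Zariski dense. A group with such an action is also called admissible. Quotients of admissible groups are admissible, since $G/U$ acts on $X/U$.

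By the equivariant minimal model program (see~\cite{Pro21}), every admissible action is birational to one on a terminal $G$-Mori fiber space $X\to S$ over $\R$. If $S$ is a point, we call $X$ a {\it minimal Fano $G$-threefold}. In this case, the classes in $\Cl(X_\C)$ invariant under $G$ and complex conjugation form a group of rank one.

\smallskip\noindent{\bf (2.4)} Suppose that a finite group of automorphisms of a complex function field preserves a valuation $v$ with residue field $\C$. For an element $g$, the residue of $g(f)/f$ depends only on $v(f)$. If $g\neq1$, this residue differs from $1$ for some eigenfunction $f$. Thus the group embeds into the character group of the value group, and is abelian. This applies to a group preserving a {\it flag} on a surface, that is, an irreducible curve and a smooth point on it; such a group has two generators. It also applies to a group acting on a threefold that preserves a prime divisor and a flag on some birational model of that divisor.

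\section{Examples and linear groups}\label{sec:linear}

\subsection{The examples}
\begin{example}\label{ex:examples}
\begin{enumerate}
\item The Coxeter group of type $H_4$ is a subgroup of $\GL(4,\Q(\sqrt5))$. Its image in $\PGL(4,\Q(\sqrt5))$ is $A_5^2\rtimes C_2$, which has order $7200$ and no nontrivial normal abelian subgroup.
\item The Segre cubic $\sum x_i=\sum x_i^3=0$ in $\P^5_\Q$ is rational over $\Q$, by projection from a node. The group $S_6$ acts on it, and $J(S_6)=720$.
\item Let $C$ be the real conic without real points. Then $A_5^3\rtimes S_3$ acts on $C^3$, and the Jordan constant of this group is $1\,296\,000$.
\end{enumerate}
\end{example}

\subsection{Linear groups}
\begin{lemma}\label{lem:GL3}
Let $H\subset\GL(3,\C)$ be a finite group with $\delta(H)>36$. Then $H/Z(H)$ is one of
$$
A_5,\qquad C_3^2\rtimes Q_8,\qquad\PSL(2,7),\qquad C_3^2\rtimes\SL(2,3),\qquad A_6,
$$
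of orders $60$, $72$, $168$, $216$, $360$. Either $H$ is primitive, or $H/Z(H)\cong A_5$ and the irreducible summands of $\C^3$ have dimensions $2$ and $1$. If $H$ has a nonzero semi-invariant form of degree $2$ or $3$, then $\delta(H)\leq60$.
\end{lemma}
\begin{proof}
A monomial group has an abelian subgroup of index at most $6$. If $H$ is reducible and not monomial, then $H/Z(H)$ is polyhedral. The primitive groups are listed in~\cite[Chapter~V]{Bli17}. A conic or cubic invariant under a primitive group is smooth. The projective group is then polyhedral or has order at most $54$, respectively.
\end{proof}

For a finite group $B\subset\Aut(\P^1\times\P^1)$, let $B^+$ be the subgroup preserving each ruling, and let $B_1,B_2\subset\PGL(2,\C)$ be its projections. Define $N_1,N_2$ by $N_1\times1=B^+\cap(B_1\times1)$ and $1\times N_2=B^+\cap(1\times B_2)$. By Goursat's lemma, $B_1/N_1\cong B_2/N_2$. If $B\neq B^+$, then $B_1\cong B_2$ and $N_1\cong N_2$. By (2.1), one of the following holds:
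\begin{enumerate}
\item[(a)] some $B_i$ is not polyhedral, and a subgroup of $B^+$ of index at most $24$ in $B$ fixes a point; the index is at most $8$ if neither $B_i$ is polyhedral;
\item[(b)] both $B_i$ are polyhedral and $|B|\leq1440$;
\item[(c)] $B^+=A_5\times A_5$, and $|B|\leq7200$.
\end{enumerate}

\begin{lemma}\label{lem:GL4}
Let $H\subset\GL(4,\C)$ be a finite group with a nonzero semi-invariant quadratic form $q$. Then $H$ is small. Moreover, $\delta(H)\leq1440$ unless $H^\infty=\SL(2,5)\otimes\SL(2,5)$.
\end{lemma}
\begin{proof}
If $q$ is degenerate, we split off its radical and get $\delta(H)\leq360$ for rank $1$ or $3$, and $\delta(H)\leq4\cdot60$ for rank $2$. Otherwise, let $B$ be the image of $H$ in the automorphism group of the quadric $q=0$. In case (a), the preimage of the subgroup fixing a point is triangular, hence abelian, so $\delta(H)\leq24^2$. In cases (b) and (c), we use $\delta(H)\leq|B|$.
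\end{proof}

\begin{lemma}\label{lem:GL5}
Every finite subgroup $G\subset\GL(n,\R)$ with $n\leq5$ is small.
\end{lemma}
\begin{proof}
For $n\leq4$ this follows from Lemma~\ref{lem:GL4}. Let $n=5$. If $G$ is reducible, then either it has an invariant line and we use the case $n=4$, or $\delta(G)\leq60\cdot4$. Otherwise $G$ is absolutely irreducible. If it is primitive, then $[G:Z(G)]\leq3000$ by~\cite{Bra67}, since the five-dimensional characters of $\PSp(4,3)$ are not real. If it is monomial over $\C$, then its diagonal subgroup is scalar or acts by five distinct $G$-conjugate characters. In the latter case one of these characters is real, hence all are. Thus $[G:Z(G)]\leq2^5\cdot120$.
\end{proof}

\section{The fibered case}\label{sec:fibered}
This section is devoted to the following statement.

\begin{theorem}\label{thm:fibered}
Let $G$ act admissibly on $X$. Suppose that $X$ has a dominant $G$-equivariant real rational map to a curve or a surface whose general fibers are rationally connected. Then $G$ is small.
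\end{theorem}

\subsection{Rational surfaces}
\begin{lemma}\label{lem:surfaces}
Let a finite group $B$ act faithfully on a complex rational surface. Then one of the following holds:
\begin{enumerate}
\item a subgroup of index at most $24$ preserves a flag on some birational model;
\item $|B|\leq1440$;
\item $|B|\leq7200$, and $B$ has two composition factors $A_5$.
\end{enumerate}
If the surface and the action are real and the real points are dense, then either \textup{(1)} holds with index at most $12$, or $|B|\leq648$. In particular, $B$ then has at most one composition factor $A_5$.
\end{lemma}
\begin{proof}
Running the equivariant minimal model program over the ground field, we may assume that the surface is a minimal del Pezzo surface or a conic bundle. For del Pezzo surfaces of degree at most $5$, we have $|B|\leq648$ (see~\cite[Section~6]{DI09}). In degree $6$, the intersection of $B$ with the torus has index at most $12$ and preserves a flag. On $\P^2$, the group is primitive of order at most $360$, or preserves a triangle or a line; in the last two cases (1) holds with index at most $12$. On $\P^1\times\P^1$, we use (a)--(c). A real quadric surface with real points is $\P^1_\R\times\P^1_\R$, where no $B_i$ is polyhedral, or the sphere, where $B^+\cong B_1\cong B_2$. So in the real case the index is at most $8$ or $|B|\leq120$.

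For a conic bundle, let $B_b$ be the group induced on the base and $B_f$ the kernel. Note that $B_f$ acts faithfully on every smooth fiber. A group preserving a singular fiber has a subgroup of index at most $2$ preserving a flag, and to a smooth fiber we apply (2.1). If $B_b$ is not polyhedral, this gives (1) with index at most $2\cdot12$. In the real case, neither $B_b$ nor $B_f$ is polyhedral, so $B$ is solvable and the index is at most $2\cdot6$. Suppose that $B_b$ is polyhedral. If $B_f$ is cyclic or dihedral of order greater than $24$, then it lies in no polyhedral group, and (1) holds with index at most $12\cdot2$. Otherwise, (2) or (3) holds.
\end{proof}

\begin{lemma}\label{lem:cone}
Let a finite group $G$ act faithfully on a smooth complex threefold, preserving a proper rationally connected subvariety. Then $G$ is small, and $\delta(G)\leq1440$ unless $G$ has two composition factors $A_5$.
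\end{lemma}
\begin{proof}
Blowing up the generic point of the subvariety gives a $G$-invariant rational prime divisor. The kernel of the action on this divisor acts faithfully by scalars on the normal line, so it is central. Apply Lemma~\ref{lem:surfaces} to the quotient $B$. In case (1), we have $\delta(G)\leq24^2$ by (2.4). In the other cases, $\delta(G)\leq|B|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fibered}}
\begin{proof}
By the relative minimal model program, we may assume that $X\to S$ is a $G$-Mori fiber space with $\dim S>0$. Let $B$ be the image of $G$ in $\Aut(S)$ and $K$ the kernel. Then $K$ acts faithfully on the fiber through a general real point.

{\it Case $\dim S=1$.} Since $S=\P^1_\R$, a subgroup $G_0\supset K$ of index at most $2$ has cyclic image in $B$ and fixes a point of $S$. By \cite[Corollaries~3.7 and~3.8]{PS16}, invariant rationally connected subvarieties lift along Mori fibrations and along the steps of the minimal model program. Hence $G_0$ preserves a proper rationally connected subvariety of a smooth model of $X$. By Lemma~\ref{lem:surfaces}, the group $K$, and therefore $G_0$, has at most one composition factor $A_5$. Lemma~\ref{lem:cone} gives $\delta(G)\leq4\cdot1440$.

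{\it Case $\dim S=2$.} Here $K$ is cyclic or dihedral. By Lemma~\ref{lem:surfaces}, either $|B|\leq648$, or a subgroup $A\subset B$ of index at most $12$ preserves a flag. In the latter case, let $\widetilde A\subset G$ be the preimage of $A$.

Suppose that $K$ has a cyclic subgroup $U$ of order at least $3$ and index at most $2$. The two fixed points of $U$ on a general fiber have distinct, mutually inverse tangent characters. They define two rational sections over $\C$, and $C_G(U)$ has index at most $2$ and preserves both. Thus either $\delta(G)\leq4|B|\leq2592$, or $\widetilde A\cap C_G(U)$ is abelian by (2.4) and has index at most $24$.

Otherwise $K\subset C_2^2$. If $|B|\leq648$, then $|G|\leq2592$. If not, the centralizer of $K$ in $\widetilde A$ has index at most $3$, since $A$ is abelian. By (2.2) and (2.4), this centralizer has an abelian subgroup of index at most $2$, whose index in $G$ is at most $72$.
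\end{proof}

\section{The Gorenstein case}\label{sec:gorenstein}
Our aim in this section is the following theorem.

\begin{theorem}\label{thm:gorenstein}
If $G$ acts admissibly on a Gorenstein minimal Fano $G$-threefold, then $G$ is small.
\end{theorem}

Throughout this section, $X$ is a real terminal Gorenstein Fano threefold with an admissible action of $G$. Let $\rho$ be its Picard rank, $g=\frac12(-K_X)^3+1$ its genus, and $N$ the number of its singular points. By~\cite{Nam97} and~\cite{JR11}, $X$ deforms to a smooth Fano threefold $X_t$ with the same Picard group and anticanonical class. We set $h=h^{1,2}(X_t)$, and refer to \cite[Chapter~12]{IP99} for the classification of smooth Fano threefolds.

Every singular point of $X$ is an isolated hypersurface singularity of multiplicity two. Its stabilizer acts faithfully on the tangent space, so it is small by Lemma~\ref{lem:GL4}. A {\it node} is an ordinary double point.

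\subsection{Singular points}
\begin{lemma}\label{lem:finite}
If $X$ is singular and $\Aut(X_\C)$ is infinite, then $G$ is small.
\end{lemma}
\begin{proof}
The linear algebraic group $\Aut(X_\C)$ has a nontrivial connected normal subgroup $\Gamma$, defined over $\R$, which is a vector group, a torus, or semisimple. If $\Gamma$ has no dense orbit, Theorem~\ref{thm:fibered} applies to the rational quotient by $\Gamma$. Suppose that there is a dense orbit. If $\Gamma$ is commutative, this orbit is a $\Gamma$-torsor on which $G$ acts by affine transformations. Then $G$ embeds into $\GL(3,\C)$, or $G/(G\cap\Gamma)$ embeds into $\GL(3,\Z)$ and has order at most $48$. If $\Gamma$ is semisimple, the space of $\Gamma$-invariant sections of a very ample multiple of $-K_X$ has dimension at most one. Hence $\Gamma$ has at most one fixed point. Since it fixes every singular point, we get $N=1$, and $G$ is the stabilizer of a singular point.
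\end{proof}

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item At most $h$ singular points of $X$ are not nodes. If there is such a point and $h\leq7$, then $G$ is small.
\item If $X$ has only nodes and $\Aut(X_\C)$ is finite, then $N\leq19-\rho-g+h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The Milnor fibers of the singular points are disjoint in $X_t$. So the ranks of their skew-symmetric intersection forms add up to at most $b_3(X_t)=2h$. The rank is at least $2$ unless the point is a node, because the Dynkin diagram of an isolated singularity is connected (see~\cite[Part~I]{AGV88}). This proves the first assertion.

Let $H$ be the stabilizer of a singular point that is not a node, and let $r\leq3$ be the rank of the quadratic part of a semi-invariant local equation. If $r=3$, then $\delta(H)\leq60$ by Lemma~\ref{lem:GL3}. For $r\leq2$ we use the equivariant Morse lemma. If $r=1$, the equation is $x^2+\varphi(y,z,t)$, where $\varphi$ has a nonzero cubic part since the point is terminal; again $\delta(H)\leq60$. If $r=2$, the equation is $xy+\varphi(z,t)$, and $\delta(H)\leq4\cdot24$ unless $H$ acts on the line with coordinates $z,t$ as $A_5$. In that case $\varphi$ has multiplicity $\mu\geq12$. The intersection form then has the same rank as that of the curve $\varphi=0$, which is at least $(\mu-1)(\mu-2)>2h$, a contradiction. Hence $\delta(G)\leq7^2\cdot96$.

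(2) By~\cite[Propositions~3 and~4 and their proofs]{Nam97}, we have $\Ext^2(\Omega_X,\cO_X)=0$, and $\Ext^1(\Omega_X,\cO_X)$ maps onto the $N$-dimensional space of first-order deformations of the nodes. The alternating sum of the dimensions of the $\Ext^i(\Omega_X,\cO_X)$ is constant in the smoothing, so it equals $\chi(T_{X_t})=g-19+\rho-h$ by Riemann--Roch. As $X$ has no vector fields, the bound follows.
\end{proof}

\subsection{Nodal threefolds of large genus}
\begin{proposition}\label{prop:nodes}
Suppose that $\Pic(X_\C)=\Z K_X$ and $g\geq7$, that $X$ is singular with only nodes, and that $\Aut(X_\C)$ is finite. Suppose also that $-K_X$ is very ample, that the ideal of $X\subset\P^{g+1}$ is generated by quadrics, and that $X$ contains no planes. Then $G$ is small.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:count}(2) gives the following bounds:
$$
\begin{array}{c|ccccc}
g&7&8&9&10&12\\ \hline
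h&7&5&3&2&0\\
N\leq&18&15&12&10&6
\end{array}
$$
Let $P$ be a node and $H\subset G$ its stabilizer. We will use the inequalities $|G|\leq N|H|$ and $\delta(G)\leq N^2\delta(H)$. Let $T$ be the cotangent space at $P$, let $q\in\Sym^2T$ define the tangent cone, and let $E\cong\P^1\times\P^1$ be the exceptional divisor of the blowup of $P$. Let $B$ be the image of $H$ in $\Aut(E)$. The kernel consists of scalars on $T$; denote its order by $m$.

Let $V=H^0(X_\C,-K_X)$, a real representation of $G$ of dimension $g+2$, and let $I\subset\Sym^2V$ be the space of quadrics containing $X$. Since $\Aut(X_\C)$ is finite,
\begin{equation}\label{eq:connected}
\text{every connected algebraic subgroup of $\GL(V)$ preserving $I$ is scalar.}
\end{equation}

{\it Step 1: the filtration.} Filtering by the order of vanishing along $E$ and choosing an $H$-invariant splitting, we write $V=\bigoplus V_i$, where $V_i\subset V_0\otimes H^0(E,\cO(i,i))$. Here $\dim V_0=1$ and $V_1=V_0\otimes T$. Set
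$$
d=\dim V_2,\qquad e=\sum_{i\geq3}\dim V_i,\qquad\text{so that}\quad d+e=g-3.
$$
Choose coordinates $x_0$ in $V_0$, coordinates $x$ in $V_1$, and coordinates $y$ in the other summands. Every element of $I$ has the form
\begin{equation}\label{eq:quadrics}
x_0\,l(y)+Q(x)+R(x,y),\qquad R(x,0)=0,
\end{equation}
and every linear form $l$ occurs. Hence the restrictions of the forms $Q$ to $E$ span the linear system $V_2$. Its base locus $\Sigma\subset E$ is therefore the set of directions of lines in $X$ through $P$, and $X\cap\{y=0\}$ is the cone over $\Sigma$. As $X$ contains no planes, $\Sigma$ contains no line of the quadric $E$, and meets each such line in at most two points. In particular, $d\geq1$.

Let $L$ be the pullback of $-K_X$ to the blowup. Then $|L-E|$ has no base points and $E^3=2$. If $\Sigma$ is finite, then $|\Sigma|\leq8$ and $|L-2E|$ has no fixed components. In this case,
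\begin{equation}\label{eq:height}
V_i\neq0\quad\Longrightarrow\quad(L-E)(L-2E)(L-iE)=2g-2-4i\geq0.
\end{equation}
If $\Sigma$ is empty, then $L-2E$ is nef. Since $(L-2E)^3=2g-18$ and $(L-2E)^2(L-3E)=2g-26<0$, we get
\begin{equation}\label{eq:nolines}
\Sigma=\varnothing\quad\Longrightarrow\quad g\geq9\ \text{ and }\ e=0.
\end{equation}

{\it Step 2: the scalars.} Let $z\in H$ act on $T$ by a primitive $m$-th root of unity $\zeta$. By the residue formula, $z$ acts on $V_i$ by $\zeta^{i-2}$. As $V$ is real, the eigenvalue $\zeta$ has multiplicity at least $4$, and $\zeta^2$ is an eigenvalue. It follows that
\begin{equation}\label{eq:scalars}
e\geq\min(m,5)\qquad\text{if }m\geq3.
\end{equation}
Thus $m\leq3$ for $g=7$, and $m\leq4$ for $g=8$. Suppose that $g=9$ and $m\geq5$. Then the eigenvalues of $z$ are $\zeta^j$ with $-2\leq j\leq2$, of multiplicities $1,4,1,4,1$. Give the corresponding eigenspace the weight $j$. By~\eqref{eq:quadrics}, monomials of weights $-4$ and $-3$ do not occur in $I$. By complex conjugation, neither do those of weights $4$ and $3$. The other five weights are distinct modulo $m$, so $I$ is graded, contrary to~\eqref{eq:connected}.

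Hence $Nm\leq60$ for $g\leq9$. Using $\delta(H)\leq|B|$ for $g\geq10$, we conclude that $G$ is small if $|B|\leq72$. It is also small if $|B|\leq120$, unless $g=10$ and $m\geq5$.

We now use the groups $B_i$ and $N_i$ of Section~\ref{sec:linear}. Up to interchanging the rulings, there are three cases.

{\it Case 1: $B_1$ is polyhedral and $N_1=1$.} Then $B_1$ is a quotient of $B_2$, so $B^+\cong B_1\cong B_2$ and $|B|\leq120$. By Step~2, we may assume that $B^+\cong A_5$, $g=10$, and $m\geq5$. Then $d\leq2$ by~\eqref{eq:scalars}, so $A_5$ has an invariant in $H^0(E,\cO(2,2))$. Its actions on the two factors are therefore equivalent, and $T$ splits under $H$ into summands of dimensions $3$ and $1$. Thus $\delta(H)\leq60$ and $\delta(G)\leq6000$.

{\it Case 2: $B_1$ is polyhedral and $N_1\neq1$.} Choose a subgroup $W\cong C_2^2$ of $N_1$, and $\gamma\in B^+$ whose first component has order $3$ and normalizes $W$. The group $W$ has no semi-invariant binary linear form. It has three semi-invariant quadratic forms $f_1,f_2,f_3$, which have distinct characters and are permuted cyclically by $\gamma$. Therefore
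\begin{equation}\label{eq:nosemi}
\text{$\langle W\times1,\gamma\rangle$ has no nonzero semi-invariant form of bidegree $(1,b)$ or $(2,b)$.}
\end{equation}
Applying this to the fixed part of $V_2$, we see that $\Sigma$ is finite.

Suppose that $\Sigma\neq\varnothing$. Each $W$-orbit in $\Sigma$ lies on a line of $E$, so it has two points, whose first coordinates are the zeros of some $f_j$. These six zeros are permuted transitively and $|\Sigma|\leq8$. Hence $\Sigma$ has exactly one point over each of them, and its three $W$-orbits have distinct second coordinates. The group $N_2$ fixes these three coordinates, so $N_2=1$. Thus $B=B^+\cong B_1$, and Step~2 applies.

Suppose that $\Sigma=\varnothing$. By~\eqref{eq:nolines}, we have $N\leq12$ and $V=V_0\oplus V_1\oplus V_2$. By~\eqref{eq:nosemi}, $P$ is the only point fixed by $H$, so $P$ is real. Also by~\eqref{eq:nosemi}, $q$ is proportional to an $H$-invariant positive definite form. Hence $H$ preserves $q$, and $m\leq2$. The preimage of $B^+$ lies in $\SL(2,\C)\otimes\SL(2,\C)$ and acts trivially on $V_0$. It contains $-1$, which is a commutator of lifts of elements of $W$.

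If $N_1\cong A_5$, then $\SL(2,5)\otimes1\subset H$. The representations $\Sym^j\C^2$ with $j\leq4$ remain irreducible and pairwise distinct on $\SL(2,5)$. So $V$ and $I$ are stable under $\SL(2,\C)\otimes1$, contrary to~\eqref{eq:connected}. The same argument applies to $N_2$. It follows that neither $B_i$ is $A_5$.

Next, suppose that $N_2$ has an element of order at least $5$, with lift $a=1\otimes\Diag(t,t^{-1})\in H$. The one-dimensional torus containing $a$ preserves $V$, and its weights on $\Sym^2V$ lie between $-4$ and $4$. The element $-1$ separates weights of different parity, and $a$ separates weights of the same parity. So this torus preserves $I$, again contrary to~\eqref{eq:connected}.

If $|N_2|\leq8$ and $B=B^+$, or if $|N_2|\leq4$, then $|B|\leq192$ and $|G|\leq12\cdot384$. By Goursat's lemma, the only remaining possibility is $A_4\times A_4\subset B$. Then $d=9$, so $g=12$ and $N\leq6$. Consider the kernel of the action of $H$ on the other singular points. Since $9\nmid|S_5|$, it contains an element of order $3$ of $\SL(2,3)\otimes\SL(2,3)$, say with nontrivial first component. Being normal, it also contains $Q_8\otimes1$. By~\eqref{eq:nosemi} it fixes only $P$. Thus $N=1$, and $G=H$ is small.

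{\it Case 3: neither $B_i$ is polyhedral.} There is a basis $x_{\pm1},x_{\pm2}$ of $T$ in which $H$ is monomial and $q=x_1x_{-1}-x_2x_{-2}$. Let $A\subset H$ be the diagonal subgroup, so that $H/A\subset D_8$. If $[H:A]\leq4$ or $g\geq10$, then $[G:A]\leq80$. So we assume that $H/A=D_8$ and $g\leq9$.

A finite index sublattice of $\Z^2$ stable under signed permutations is $n\Z^2$ or $nD$, where $D=\{(a,b)\mid a+b\text{ is even}\}$. The indices are $n^2$ and $2n^2$. We first apply this to the image $\ov A$ of $A$ in the torus of $E$, whose coordinates we denote by $u,v$. If $|\ov A|\leq9$, then $|B|\leq72$ and Step~2 applies. Otherwise $|\ov A|\geq16$, and the nine monomials of bidegree $(2,2)$ have distinct characters. Then $V_2$ is spanned by some of the three orbits
$$
\{x_1x_{-1}\},\qquad\{x_{\pm1}x_{\pm2}\},\qquad\{x_{\pm1}^2,x_{\pm2}^2\},
$$
of sizes $1$, $4$, $4$. The last orbit cannot occur, since \eqref{eq:nolines} would give $d=6$. The second must occur, since $\Sigma$ contains no lines. Hence $\Sigma$ consists of the four coordinate points, and $e\leq2$. By~\eqref{eq:scalars}, we have $m\leq2$.

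Let $s\in H$ lift the central involution of $D_8$. For $a\in A$, the element $asas^{-1}$ is the scalar by which $a$ multiplies $q$. So the subgroup $A_0\subset A$ fixing $q$ has index at most $2$. It acts trivially on $V_0$ and lies in the two-dimensional torus $\mathbb T$ for which $x_{\pm1}$ and $x_{\pm2}$ have weights $(\pm1,0)$ and $(0,\pm1)$. Let $\Lambda\subset\Z^2$ be the lattice of weights trivial on $A_0$. Since $|G|\leq8N|A|$, we may assume that $|A|>50$, and that $|A|>64$ if $g=9$. Then
$$
\Lambda=n\Z^2\ \text{ with }n\geq6,\qquad\text{or}\qquad\Lambda=nD\ \text{ with }n\geq4,
$$
and $\Lambda\neq4D$ if $g=9$.

We claim that $A_0$ acts trivially on $V_i$ for $i\geq3$. Let $w$ be the weight of a monomial occurring in an eigenvector in $V_i$. By~\eqref{eq:height}, we have $i\leq4$, with equality only for $g=9$. A divisor in $|L-iE|$ has negative intersection with the lines through $P$, so it contains $\Sigma$. Thus the monomial is not a pure power. Since $\dim V_i\leq2$, its character is fixed by a subgroup of index at most $2$ in $D_8$, hence by $s$. This gives $2w\in\Lambda$. But $|w_1|+|w_2|\leq i$, $|w_j|\leq i-1$, and $w_1+w_2\equiv i\pmod2$. For the lattices above, these conditions force $w=0$.

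Let $\mathbb T$ act naturally on $V_1\oplus V_2$ and trivially on the other $V_i$. This extends the action of $A_0$, and the weights on $\Sym^2V$ lie in $[-2,2]^2$. Two distinct weights can be congruent modulo $\Lambda$ only if $\Lambda=4D$ and they are opposite corners of this square. The corresponding eigenvectors are the squares of two opposite monomials $x_{\pm1}x_{\pm2}\in V_2$, and their characters on $A$ differ by $u^{\pm4}$ or $v^{\pm4}$. If these characters were equal, symmetry would give $u^4=v^4=1$ on $\ov A$, and so $|A|\leq32$. Hence each isotypic component of $A$ in $\Sym^2V$ lies in one weight space of $\mathbb T$. Therefore $\mathbb T$ preserves $I$, contrary to~\eqref{eq:connected}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gorenstein}}
We use results of Prokhorov~\cite{Pro13b}, \cite{Pro15} on Gorenstein Fano threefolds whose class group has invariant part of rank one under a finite group of automorphisms or under a Galois group. They apply to a minimal Fano $G$-threefold $X$. Indeed, twisting $X$ by a generic $G$-torsor gives a threefold over a function field, whose Galois group acts on $\Cl(X_\C)$ through $G$ and complex conjugation.

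\begin{proof}
Suppose that $G$ is not small. By Lemma~\ref{lem:finite}, $\Aut(X_\C)$ is finite if $X$ is singular.

First let $\rho=1$, and let $L$ be the ample generator of $\Pic(X_\C)$. Since $X$ has a real point, $L$ is real, and an extension $\widetilde G$ of $G$ by $\pm1$ acts on the real graded ring of $(X,L)$. If $L=-K_X$, we take $\widetilde G=G$. For the projective models below, see~\cite[Theorem~3.2]{Pro13a} and~\cite[Sections~2 and~4]{Pro19}.

If $|-K_X|$ has base points, its base locus is a singular point or a smooth rational curve in the smooth locus. Then $G$ is small by Lemma~\ref{lem:GL4} or~\ref{lem:cone}. So there are no base points. Suppose that $L=-K_X$, and that $X$ is hyperelliptic with $g\geq4$ or is not an intersection of quadrics with $g\geq5$. The anticanonical image, or the intersection of the quadrics containing it, is a variety of minimal degree. It gives a canonically defined Weil divisor class $F$ with $L^2F\in\{2,3\}$, or with $L^2F=5$ and $g=6$. By minimality, $F$ is proportional to $L$. Its self-intersection on a general anticanonical K3 surface is then $(L^2F)^2/(2g-2)$, which is not an even integer. So these cases do not occur, and we are left with Cases 1--5.

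{\it Case 1: $X$ has index at least $3$, or index $2$ and $L^3\leq3$, or index $1$ and $g\leq3$.} The graded ring has at most five generators of degree one, at most one in each of the degrees two and three, and no others. Thus $\widetilde G\subset\GL(5,\R)\times\{\pm1\}^2$, and Lemma~\ref{lem:GL5} applies.

{\it Case 2: $X\subset\P^5$ is the intersection of a quadric $q=0$ and a cubic.} The form $q$ is indefinite of rank at least $3$, and $G$ preserves $\pm q$. Diagonalizing $q$ with respect to an invariant positive definite form, we write $\R^6=U_+\oplus U_-\oplus U_0$ according to the signs of the eigenvalues. Then $G$ preserves $U_0$ and permutes $U_\pm$.

Suppose that $G$ interchanges $U_+$ and $U_-$. Then $G$ has an abelian subgroup of index at most $16$, unless $\dim U_\pm=3$ and both projective constituents are polyhedral. In the latter case, an element acting by scalars on $U_\pm$ is trivial, since otherwise $-1\in G$. So $|G|\leq2\cdot60^2$.

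Suppose that $G$ preserves $U_\pm$. Finite subgroups of $\GL(2,\R)$ and $\GL(3,\R)$ have $\delta\leq4$ and $\delta\leq60$, respectively. By Lemmas~\ref{lem:GL4} and~\ref{lem:GL5}, the spaces $U_\pm$ must have dimensions $4$ and $2$, and $G^\infty=\SL(2,5)\otimes\SL(2,5)$. The only invariant of this group of degree $1$, $2$, or $3$ in four variables is its quadratic form, up to a scalar. So the invariant cubic equation of $X$ is congruent modulo $q$ to a cubic in the other two variables. Then $X$ lies in a hyperplane, a contradiction.

{\it Case 3: $X\subset\P^{r+3}$ is the intersection of $r$ quadrics, $r\in\{2,3\}$.} The group $\Aut(X_\C)$ is also finite for smooth $X$ \cite[Theorem~1.1.2]{KPS18}. Let $I$ be the real space of these quadrics, and let $K$ be the kernel of $\widetilde G\to\GL(I)$. Since $X$ has isolated hypersurface singularities, a general $q_0\in I$ is nondegenerate. Let $\mathcal A$ be the algebra of complex operators commuting with all $q_0^{-1}q$, $q\in I$. It is stable under the adjoint involution $*$ of $q_0$. The group $\{a\in\mathcal A\mid a^*a=1\}$ contains $K$ and acts on $X$ with kernel $\pm1$, so it is finite. Hence $*$ is the identity on $\mathcal A$. Thus $\mathcal A$ is commutative and $K$ is abelian.

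For $r=3$, no real operator sends $q_0$ to $-q_0$, since there are seven variables. So for both values of $r$, the group $\widetilde G/K$ is isomorphic to a subgroup of $\SO(3)$. If it is polyhedral, then $[\widetilde G:K]\leq60$. Otherwise, it has a cyclic subgroup of index at most $2$, generated by the image of some $a$. This element permutes the at most seven isotypic components of $K$, so $a^n$ centralizes $K$ for some $n\leq12$. Then $\langle K,a^n\rangle$ is abelian of index at most $24$.

{\it Case 4: $X$ has index $1$ and $g=6$.} A general curve section of $X$ is an intersection of quadrics, so $X$ is a Gushel--Mukai variety \cite[Section~2]{DK18}. By the same reference, there are a canonical five-dimensional space $V_5$ of quadrics, a one-dimensional space $U$, and a map $U\otimes H^0(X,L)^\vee\to\bigwedge^2V_5$, all defined over $\R$. The kernel of this map has dimension at most one, since $X$ is a local complete intersection. Thus $G\subset\GL(5,\R)\times\{\pm1\}^2$, and Lemma~\ref{lem:GL5} applies.

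{\it Case 5: $X$ has index $2$ and $L^3=5$, or index $1$ and $g\geq7$.} In the first case, $X$ is smooth by Lemma~\ref{lem:count}, and $G\subset\PGL(2,\C)$. In the second case, $X$ contains no planes by~\cite[Theorem~1.1]{Pro15}. So $X$ is smooth by Lemma~\ref{lem:count}(1) and Proposition~\ref{prop:nodes}. By~\cite[Theorem~1.1.1 and Section~4.3]{KPS18}, $G$ acts faithfully on the real surface $S$ of conics on $X$, which is as follows.

For $g=7$, it is the symmetric square of a curve of genus $7$, and $G$ acts faithfully on this curve, so $|G|\leq504$. For $g=8$, it is the surface of lines of a smooth cubic threefold. By the tangent bundle theorem~\cite{CG72}, $G$ acts faithfully on $H^0(S,\Omega_S)\cong\R^5$. For $g=9$, it is the projectivization of a simple bundle on a curve of genus $3$. The subgroup acting trivially on the curve embeds into the $2$-torsion of its Jacobian and into $\PGL(2,\C)$, so $|G|\leq4\cdot168$. For $g=10$, it is geometrically an abelian surface. The quotient of $G$ by its translations embeds into both $\GL(2,\R)$ and $\GL(4,\Z)$, so it has order at most $24$. For $g=12$, it is a plane. In each case $G$ is small.

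Now let $\rho>1$. By~\cite[Theorem~1.2 and Section~6]{Pro13b}, $X$ is as in Cases 6--9. Let $G_0\subset G$ be the subgroup acting trivially on $\Pic(X_\C)$; its index is at most $\rho!$.

{\it Case 6: $X$ has a canonical map to $\P^2\times\P^2$ of degree at most $2$ onto its image.} Let $\ov G$ be the induced group. If both factors are real, then $\ov G$ embeds into $\SO(3)^2\rtimes C_2$. Otherwise, a subgroup of index at most $2$ embeds into $\PGL(3,\C)$. In both cases, either $|\ov G|\leq7200$, or $\ov G$ has an abelian subgroup on two generators of index at most $24$. So $G$ is small by (2.2).

{\it Case 7: $X$ is $(\P^1)^3$ or a double cover of it.} Either all three factors are real, or two of them are conjugate. Accordingly, the image of $G$ has a diagonal subgroup of index at most $6\cdot2^3$ or $2\cdot12\cdot2$. This subgroup preserves a valuation with residue field $\C$. The extensions of the valuation to $\C(X)$ are permuted transitively by the covering group, which is central. So the preimage of the diagonal subgroup is abelian by (2.4), and has index at most $48$.

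{\it Case 8: $X$ is the intersection of three divisors of bidegree $(1,1)$ in $\P^3\times\P^3$, or a divisor of multidegree $(1,1,1,1)$ in $(\P^1)^4$.} If $X$ is smooth, it is the blowup of a curve of genus $3$ in $\P^3$ or of genus $1$ in $(\P^1)^3$, and again $\Aut(X_\C)$ is finite. The pairs of operators fixing each member of a given space of bilinear forms $b$ form a connected group. Indeed, it is isomorphic to the unit group of the algebra of pairs $(a,a')$ with $b(ax,y)=b(x,a'y)$ for all $b$. For the first threefold, it follows that $G_0$ acts faithfully on the real projective plane of equations, so $\delta(G)\leq4\cdot60$.

For the second threefold, it follows that $G_0$ acts faithfully on the product of any two factors. If two factors are conjugate, then $G_0\subset\PGL(2,\C)$, and $G/G_0$ centralizes an involution of $S_4$. So $\delta(G)\leq8^2\cdot60$. If all factors are real, then $G$ has a diagonal subgroup $A$ of index at most $24\cdot2^4$. The exponents of the monomials in the equation are vertices of the unit cube. They affinely span $\R^4$, since no torus acts on $X$. Thus $|A|$ divides a nonzero $4\times4$ determinant with entries $0,\pm1$. By Hadamard's inequality $|A|\leq16$, so $|G|\leq6144$.

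{\it Case 9: $h=0$ and $(\rho,g)=(3,16)$ or $(2,15)$.} If $X$ is smooth, it is the blowup of the flag threefold along a curve mapping isomorphically onto a conic in each $\P^2$, or of a quadric along a rational normal quartic. Then $G_0\subset\PGL(2,\C)$ and $\delta(G)\leq6^2\cdot60$. If $X$ is singular, Lemma~\ref{lem:count} shows that $\rho=2$ and that $X$ has at most two singular points, which are nodes. By Lemma~\ref{lem:GL4}, $G$ then contains $\SL(2,5)\otimes\SL(2,5)$. This perfect group fixes the nodes and acts trivially on their deformation spaces. By the facts recalled in the proof of Lemma~\ref{lem:count}(2), its fixed locus in the Kuranishi space contains a smoothing of $X$. It therefore acts faithfully on a smooth member of the family and embeds into $\PGL(2,\C)$, a contradiction.
\end{proof}

\section{The non-Gorenstein case}\label{sec:nongorenstein}
We first describe the admissible groups that are not small, and then bound their Jordan constants.

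\begin{theorem}\label{thm:half-points}
Let $G$ be an admissible group that is not small. Then $G$ acts on a real terminal Fano threefold with a nonreal point $P$ of type $\frac12(1,1,1)$ such that:
\begin{enumerate}
\item the orbit $\Omega$ of the pair $\{P,\ov P\}$ consists of $\ell\leq7$ pairs;
\item the stabilizer $H$ of $P$ embeds into $\GL(3,\C)$ as one of the groups in Lemma~\ref{lem:GL3};
\item every element of $G$ interchanging $P$ and $\ov P$ normalizes $H$ and inverts $Z(H)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:half-points}}
\begin{proof}
By Theorems~\ref{thm:fibered} and~\ref{thm:gorenstein}, $G$ acts on a terminal Fano threefold $X$ with a point $P$ of index $r\geq2$. We have $-K_X\cdot c_2(X)>0$ by~\cite{IJL25}. By Riemann--Roch~\cite[(10.3)]{Rei87}, the basket of $X$ therefore satisfies
$$
\sum\Bigl(r_i-\frac1{r_i}\Bigr)<24.
$$
A central extension $\widetilde H$ of $H$ by $C_r$ acts faithfully on the tangent space of the index one cover at $P$ (see \cite[Section~4]{PS17}). We use the classification of terminal singularities~\cite[(6.1)]{Rei87}.

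If $r\geq3$, then $C_r$ has at most one eigenspace of dimension $2$ and none of larger dimension. If $r=2$ and the cover is singular, the eigenspaces have dimensions $3$ and $1$, and the local equation has a nonzero quadratic part on the first one. In both cases $\delta(H)\leq60$, and $P$ contributes at least $8/3$ to the sum. This gives $\delta(G)\leq8^2\cdot60$, a contradiction. Hence $P$ has type $\frac12(1,1,1)$, and there are at most $15$ such points.

The map $a\mapsto a/\det a$ on $\widetilde H\subset\GL(3,\C)$ gives a faithful three-dimensional representation $W$ of $H$. It is dual to the fiber of $\cO_X(-K_X)$ at $P$, so it is compatible with complex conjugation. If $P$ is real, then $H\subset\GL(3,\R)$. In that case $|G|\leq15\cdot120$, or $G$ has an abelian subgroup of index at most $30$. So $P$ is not real, which proves (1). Now $[G:H]\leq14$, so $\delta(H)>7200/14^2>36$, which proves (2). Conjugation by an element as in (3) is induced by an antilinear automorphism of $W$. This automorphism preserves each irreducible summand, on which $Z(H)$ acts by roots of unity. This proves (3).
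\end{proof}

\subsection{Normal abelian subgroups}
We keep the notation of Theorem~\ref{thm:half-points}. Let $Z=Z(H)$, and let $K$ be the kernel of the action of $G$ on $\Omega$.

\begin{lemma}\label{lem:low}
If $[H:Z]\leq72$, then $J(G)\leq7200$.
\end{lemma}
\begin{proof}
Since $G$ is not small, we have $[G:H]>10$. So $[G:H]=2\ell$ with $\ell\in\{6,7\}$. The image $\ov Z$ of $Z$ in $G/K$ is a normal abelian subgroup of a point stabilizer. For $\ell=6$, this stabilizer lies in $S_5$. For $\ell=7$, it is $S_4$, $A_6$, $S_6$, or a subgroup of $C_6$. Hence $|\ov Z|\leq6$. If $K\subset H$, then $Z\cap K\subset Z(K)$, and
$$
J(G)\leq[G:Z(K)]\leq14\cdot72\cdot6=6048.
$$
Otherwise, some element of $K$ inverts $Z$. Then $\ov Z$ has exponent at most $2$, and it is central in the point stabilizer, which is the image of $H$. Thus $|\ov Z|\leq4$ for $\ell=6$, and $|\ov Z|\leq2$ for $\ell=7$. The centralizer of $Z\cap K$ has index at most $2$ in $K$. The Chermak--Delgado subgroup of $K$ is normal in $G$, so
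$$
J(G)\leq[G:K]\,\delta(K)\leq2\,[G:Z\cap K]\leq2\cdot12\cdot72\cdot4=6912.\qedhere
$$
\end{proof}

The next lemma lets us lift abelian subgroups. Euler characteristics are used in a similar way in~\cite{KZ24} to bound the ranks of abelian groups.

\begin{lemma}\label{lem:euler}
Let a finite group act faithfully on a complex rationally connected threefold $X$, and let $c$ be an element of order $3$. Then the centralizer of $c$ does not contain two commuting subgroups that both have derived subgroup $\langle c\rangle$.
\end{lemma}
\begin{proof}
Otherwise, choose elements $x_i,y_i$ of the two subgroups with $[x_i,y_i]=c$, and let $\Gamma=\langle x_1,y_1,x_2,y_2\rangle$. Every representation of $\Gamma$ in which $c$ acts by a nontrivial scalar has dimension divisible by $9$. Let $Y$ be a smooth projective $\Gamma$-equivariant model of $X/\langle c\rangle$, and let $\pi\colon Y'\to Y$ be its normalization in $\C(X)$. A nontrivial eigensheaf $\mathcal L$ of $c$ in $\pi_*\cO_{Y'}$ is reflexive of rank one. So it is a $\Gamma$-linearized line bundle. The polynomial $p(n)=\chi(Y,\mathcal L^n)$ is therefore divisible by $9$ at $n=\pm1,\pm2$. It has degree at most $3$, so
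$$
6p(0)=4p(1)+4p(-1)-p(2)-p(-2)\equiv0\pmod9.
$$
This contradicts $p(0)=\chi(\cO_Y)=1$.
\end{proof}

\begin{lemma}\label{lem:valentiner}
If $H/Z\cong A_6$, then $J(G)\leq7200$.
\end{lemma}
\begin{proof}
The group $L=H^\infty$ is the triple cover of $A_6$; let $\langle c\rangle$ be its center. Suppose first that $L\not\subset K$. Then $\ell=7$, and $L$ acts on the other six pairs as $A_6$. So $K\cap H=Z$. An element $s\in K\setminus H$ would satisfy $[s,L]\subset Z$. It would then centralize the perfect group $L$, although it inverts $c$. Hence $K=Z$, and $J(G)\leq14\cdot360$.

Now let $L\subset K$. Then $L=K^\infty$ is normal in $G$, and $\ov G=G/\langle c\rangle$ is an admissible group with a normal subgroup $A_6$. We claim that $\ov G$ is small. Otherwise, apply Theorem~\ref{thm:half-points} to $\ov G$, and denote the resulting orbit and stabilizer by $\Omega_1$ and $H_1$. Since $A_6$ does not embed into $\GL(3,\C)$, it acts nontrivially on $\Omega_1$. Thus $|\Omega_1|=6$ and $H_1$ has a normal subgroup $A_5$, so $[H_1:Z(H_1)]=60$. The group $Z(H_1)$ centralizes this $A_5$. Hence it acts trivially on $\Omega_1$, and therefore commutes with $A_6$. The subgroup $A_6\times Z(H_1)$ has index at most $2$, which gives $\delta(\ov G)\leq4\cdot360$. This proves the claim.

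Let $M\subset G$ be the preimage of the Chermak--Delgado subgroup of $\ov G$. Then $[G:M]\leq7200$ and $[M,M]\subset\langle c\rangle$. We also have $[M,L]\subset\langle c\rangle$, so $M$ centralizes $L$. A Sylow $3$-subgroup of $L$ has derived subgroup $\langle c\rangle$. By Lemma~\ref{lem:euler}, the normal subgroup $M$ is abelian.
\end{proof}

\begin{lemma}\label{lem:hessian}
If $H/Z\cong C_3^2\rtimes\SL(2,3)$, then $J(G)\leq7200$.
\end{lemma}
\begin{proof}
The third derived subgroup $L$ of $H$ is the Heisenberg group of order $27$ and exponent $3$; let $\langle c\rangle$ be its center. Solvable subgroups of $S_6$ have derived length at most $3$, so $L\subset K$. The largest normal $3$-subgroup of $K$ lies between $L$ and $ZL$. As $Z$ is cyclic, $L$ is the set of its elements of order dividing $3$. Hence $L$ is normal in $G$. The admissible group $\ov G=G/\langle c\rangle$ acts on $\ov L=L/\langle c\rangle\cong C_3^2$ through a group $R$ equal to $\SL(2,3)$ or $\GL(2,3)$. The action on $\langle c\rangle$ is given by the determinant.

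We claim that $\ov G$ is small. Otherwise, let $\Omega_1$ and $H_1$ be given by Theorem~\ref{thm:half-points} for $\ov G$. If $\ov L$ acted nontrivially on $\Omega_1$, it would have at most two orbits, each of length $3$. Their stabilizers would be permuted by $R$. This is impossible, since $R$ is transitive on the four subgroups of order $3$. So $\ov L\subset H_1$. Normal abelian subgroups of the groups in Lemma~\ref{lem:GL3} are central, so $H_1$ centralizes $\ov L$. Then $24\leq|R|\leq[\ov G:H_1]\leq14$, a contradiction.

Let $\ov M$ be the Chermak--Delgado subgroup of $\ov G$, let $\ov C$ be its centralizer, and let $M\subset G$ be its preimage. Then $[G:M]\,[\ov G:\ov C]\leq7200$. The image of $\ov M$ in $R$ is normal and abelian, so it lies in $\{\pm1\}$. Thus $c$ is central in $M$, and the commutator is a symplectic form on the $\mathbb F_3$-space $M/Z(M)$. By Lemma~\ref{lem:euler}, we have $[M:Z(M)]\leq9$. If $[\ov G:\ov C]\geq9$, then $Z(M)$ has index at most $7200$ in $G$.

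If $[\ov G:\ov C]\leq8$, then the image of $\ov C$ in $R$ is a normal subgroup containing $Q_8$. It acts irreducibly on $\ov L$, and $\ov L=[\ov L,\ov C]\subset\ov C$. Taking commutators with any element of $M$ gives a homomorphism $\ov L\to\langle c\rangle$. Its kernel is $\ov C$-invariant, so the homomorphism is trivial. Hence $M$ centralizes $L$, and $M$ is abelian by Lemma~\ref{lem:euler}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
Since $X$ has a smooth real point, its real points are Zariski dense. Regularizing the action, we see that $G$ is admissible. If $G$ is small, then $J(G)\leq\delta(G)\leq7200$. Otherwise, let $H$ be as in Theorem~\ref{thm:half-points}. If $H/Z(H)\cong\PSL(2,7)$, then $H^\infty\cong\PSL(2,7)$, which is excluded. The other four groups in Lemma~\ref{lem:GL3} are covered by Lemmas~\ref{lem:low}, \ref{lem:valentiner}, and~\ref{lem:hessian}.
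\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\cite[Main Theorem]{CPP25}, every nonabelian finite simple subgroup of $\Cr_3(\R)$ is isomorphic to $A_5$ or $A_6$. So Theorem~\ref{thm:rc} gives $J(\Cr_3(\R))\leq7200$. Example~\ref{ex:examples}(1) gives equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
A finite subgroup of $\Cr_3(k)$ is defined over a finitely generated subfield $\Q(Y)\subset k$, where $Y$ is an integral $\Q$-scheme of finite type. This subfield is formally real, so $Y$ has a smooth real point by the Artin--Lang theorem. Near this point there are real points lying on none of the countably many proper closed $\Q$-subvarieties. Any such point gives an embedding $\Q(Y)\subset\R$. Thus the upper bound follows from Theorem~\ref{thm:main}. The lower bounds follow from Example~\ref{ex:examples}(1) and~(2).
\end{proof}

\end{document}
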